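\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Li}{\mathrm{Li}}

\title[Cone points and polylogarithmic volumes]{Cone points of every angle and polylogarithmic Mirzakhani volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Mirzakhani volumes of moduli spaces of crowned hyperbolic surfaces, in every genus, when the interior punctures may be cone points of any angle below $2\pi$. The volumes are piecewise polylogarithmic, and the arguments of the polylogarithms range over the unit circle.
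\end{abstract}
\maketitle

\section{Introduction}

Mirzakhani \cite{Mir} proved that the Weil--Petersson volume $V_{g,m}(\vec b)$ of the moduli space of hyperbolic surfaces with cuff lengths $\vec b$ is a polynomial in $\pi^2$ and the $b_i^2$. For crowned surfaces, which uniformize open strings, the corresponding volume is usually infinite. Chekhov \cite{Che} made it finite by means of an action $S$. Huang and Telpukhovskiy \cite{HT25} then evaluated these \emph{Mirzakhani volumes} for all topological types, in terms of polylogarithms at $\pm1$ and $\pm\ii$. The theory has since been extended along the boundary: tines are widened to flippers in \cite{HT26}, and Goncharov and Sun \cite{GS26} allow arbitrary weights in the action. In all of these works an interior puncture is a cusp or a cuff.\medskip

A cone point of angle $\theta$ behaves formally like a cuff of length $\ii\,\theta$. For Weil--Petersson volumes and $\theta\leqslant\pi$, this substitution is justified \cite{TWZ,DN,JL}. For larger angles, necks and pairs of pants need not be realized by geodesics, cone points can collide, and the substitution gives wrong answers. Anagnostou, Mullane and Norbury \cite{AMN} found the resulting wall-crossing for \emph{closed} surfaces, using Hassett's compactifications. Eberhardt and Turiaci \cite{ET} allow geodesic boundaries as well. They single out a Weil--Petersson cohomology class by natural requirements, compare it in examples with a matrix model proposed in \cite{TUW}, and treat disks by localizing a path integral. Neither work concerns crowns.\medskip

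We extend the main theorem of \cite{HT25} to cone points of all angles in $(0,2\pi)$, by a direct integration over moduli space.

\subsection{Main results}

\begin{notation}
The following conventions are in force throughout.
\begin{itemize}
\item $\Sigma$ has genus $g$, punctures $p_1,\dots,p_m$, and $l$ boundary curves carrying $a_1,\dots,a_l\geqslant1$ tines, with $n=\sum a_j$. We assume $l,m\geqslant1$. The once-punctured disk with $n$ tines is $\An_n$.
\item Each $b_i$ lies in $[0,\infty)\cup\ii\,(0,2\pi)$. If $b_i=\ii\,\theta_i$, then $p_i$ is a cone point of angle $\theta_i$. The real entries of $\vec b$ form the vector $\vec b'$.
\item $V_\Sigma(\vec b)$ is the Mirzakhani volume (Definition~\ref{def:vol}) of the moduli space $\mathcal M_\Sigma(\vec b)$ of crowned cone surfaces (Definition~\ref{def:surface}).
\item For a non-empty set $I$ of cone points, $\phi_I:=2\pi-\sum_{i\in I}(2\pi-\theta_i)$. We call $I$ \emph{mergeable} if $\phi_I>0$, and write $\phi$ for $\phi_I$ when $I$ contains all cone points.
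\item If $I=\{i\}$, then $\mu_I$ is the unit mass at $\theta_i$. If $|I|=r\geqslant2$, then
\[
\mu_I(\dd\psi):=\frac1{(r-2)!}\Bigl(\frac{\phi_I^2-\psi^2}{2}\Bigr)^{r-2}\mathbf 1_{\{0<\psi<\phi_I\}}\,\psi\,\dd\psi .
\]
\item For a partition $P$ of the set of cone points, $\Sigma_P$ is obtained from $\Sigma$ by replacing each block with a single puncture.
\end{itemize}
\end{notation}

The case without cone points is an input to our proof.

\begin{theorem}[Huang--Telpukhovskiy \cite{HT25}]\label{thm:HT}
Let $\vec b$ be real. The volume for $\An_n$ with cuff length $d$ is
\[
V_{\An_n}(d)=\frac1{2(n-1)!}\cdot
\begin{cases}
\frac{d}{\sinh(d/2)}\prod_{j=1}^{n/2-1}\bigl(d^2+(2j)^2\pi^2\bigr),& n\text{ even},\\[0.4em]
\frac{1}{\cosh(d/2)}\prod_{j=1}^{(n-1)/2}\bigl(d^2+(2j-1)^2\pi^2\bigr),& n\text{ odd}.
\end{cases}
\]
For $\Sigma\neq\An_n$,
\[
V_\Sigma(\vec b)=\int_{(0,\infty)^l}V_{g,m+l}(\vec b,\vec d)\prod_{j=1}^l V_{\An_{a_j}}(d_j)\,d_j\,\dd d_j .
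\]
This is a rational polynomial in $\pi^2$, the $b_i^2$, and values $\zeta(2j+1)$ and $\beta(2j)$ of the Riemann zeta and Dirichlet beta functions. It is homogeneous of degree $6g-6+2m+3l+n$, where $\pi$ and $b_i$ have degree $1$ and $\zeta(j),\beta(j)$ have degree $j$.
\end{theorem}

We write $V^\an_\Sigma$ for these expressions, evaluated at complex arguments.

\begin{theorem}[volumes for all cone angles]\label{thm:main}
If $\Sigma$ is a disk with one tine whose punctures are all cone points, assume the Gauss--Bonnet condition $\phi<\pi$. In this and in every other case, $V_\Sigma(\vec b)$ is finite and
\begin{equation}\label{eq:main}
V_\Sigma(\vec b)=\sum_{P}\int V^\an_{\Sigma_P}\bigl(\vec b',(\ii\,\psi_I)_{I\in P}\bigr)\prod_{I\in P}\mu_I(\dd\psi_I),
\end{equation}
where $P$ runs over the partitions of the set of cone points.
\end{theorem}

A \emph{chamber} is a set of parameters $\vec b$ with the same cone points and the same mergeable sets.

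\begin{theorem}[polylogarithmic volumes]\label{thm:polylog}
Let $\Sigma\neq\An_n$ be as in Theorem~\ref{thm:main}. On each chamber, $V_\Sigma(\vec b)$ is a polynomial over $\QQ(\ii)$ in $\pi$, the cone angles, the squared cuff lengths, and the values
\[
\Li_j(\omega),\qquad \Li_j\bigl(\omega e^{\ii\,\phi/2}\bigr),\qquad \omega^4=1 .
\]
It is homogeneous of degree $6g-6+2m+3l+n$, where angles and lengths have degree $1$ and $\Li_j$ has degree $j$. The second family is needed only for disks whose punctures form a single mergeable set. In all other cases the polynomial is rational, and the only polylogarithms needed are $\zeta(2j+1)$ and $\beta(2j)$.
\end{theorem}

\begin{remark}
Cone angles in $\pi\QQ$ thus bring in polylogarithms at roots of unity of arbitrary order. For the disk with two tines and two cone points of angle $4\pi/3$, formal substitution gives $14\zeta(3)$. The actual volume is
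\[
\tfrac{56}{9}\zeta(3)+\tfrac{10\pi}{\sqrt3}L(2,\chi_{-3})-\tfrac{2\pi^2}{9}\log3 ,
\]
where $\chi_{-3}$ is the non-trivial character modulo $3$; see Section~\ref{sec:further}.
\end{remark}

The same argument determines Weil--Petersson volumes with prescribed neck holonomy.

\begin{theorem}[fixed neck lengths]\label{thm:necks}
Let $\Sigma\ne\An_1$ have one tine on each boundary curve. Push the Weil--Petersson measure forward by the complex lengths $\vec d$ of the boundary holonomies. On $(0,\infty)^l$ the result is
\[
\Bigl(\sum_{P:\,\Sigma_P\neq\An_1}\int V_{g,m_P+l}\bigl(\vec b',(\ii\,\psi_I)_{I\in P},\vec d\bigr)\prod_{I\in P}\mu_I(\dd\psi_I)\Bigr)\prod_{j=1}^l d_j\,\dd d_j ,
\]
where $m_P$ is the number of punctures of $\Sigma_P$. There is no further mass, unless $\Sigma$ is a disk whose punctures form a mergeable set $I$. In that case there is also the mass $\mu_I(\dd\psi)$ at $d=\ii\,\psi$.
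\end{theorem}

The factor $\prod d_j$ records the positions of the tines. The bracket is therefore the Weil--Petersson volume for cone surfaces with funnels of lengths $\vec d$.

\begin{remark}[method and sources]
We cut a surface along its Voronoi diagram, following Bowditch--Epstein \cite{BE} and Penner \cite{Pen}, and apply inclusion--exclusion to the Delaunay inequalities near the cone points. Euclidean angle coordinates go back to Rivin \cite{Riv}. They are used for Weil--Petersson volumes of spheres in \cite{BC,BMZ}, and the idea of reversing Delaunay inequalities comes from Budd, Meeusen and Zonneveld \cite{BMZ}. A version for spheres with cone points and a cusp is announced in \cite{Zon}. The weight $e^{-W}$ and its relation to Chekhov's action are due to Goncharov and Sun \cite{GS24,GS26}. The new steps are Propositions~\ref{prop:analytic} and~\ref{prop:cluster}. Both are local on the surface, so they apply in every genus.
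\end{remark}

\section{Background}

\subsection{Crowned cone surfaces}

A \emph{circle at infinity} of a hyperbolic surface is an ideal boundary curve, each point of which has a neighbourhood isometric to a half-plane with its ideal arc.

\begin{definition}[crowned cone surface]\label{def:surface}
A \emph{crowned cone surface} of type $\vec b$ is a complete hyperbolic cone metric on the interior of $\Sigma$ such that
\begin{itemize}
\item each boundary curve is a circle at infinity, on which the tines $q_j$ are marked points;
\item $p_i$ is a cone point of angle $\theta_i$ if $b_i=\ii\,\theta_i$, and a cusp if $b_i=0$;
\item if $b_i>0$, then $p_i$ opens into a circle at infinity whose holonomy has translation length $b_i$.
\end{itemize}
There are no other singularities. The space of such surfaces, up to isometries preserving orientation and labels, is $\mathcal M_\Sigma(\vec b)$. A \emph{decoration} is a choice of horocycle at each tine. An \emph{arch} is a boundary arc between consecutive tines.
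\end{definition}

\begin{remark}\label{rmk:model}
Without cone points, each arch has a geodesic representative. Removing the half-planes beyond these geodesics gives exactly the crowned surfaces of \cite{Che,HT25}. A cone point of angle greater than $\pi$ can reach such a geodesic and cross it, with no degeneration of the metric or of the action. We keep the half-planes so that these surfaces remain in the moduli space.
\end{remark}

We put $c_i:=\cosh(b_i/2)\in(-1,\infty)$. Note that $b_i^2$ is a real-analytic function of $c_i$ on this whole interval.

\subsection{Lambda lengths}

Horocycles in $\HH$ correspond to vectors $\pm v\in\RR^2\setminus\{0\}$, and the lambda length of a pair is the absolute value of the determinant $[v,w]$. The lambda length of an arc between tines is defined by developing along the arc, whether or not it has a geodesic representative. We use the same letter for an arc and its lambda length. The arches are $\lambda_1,\dots,\lambda_n$.

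A \emph{triangulation} $T$ is a maximal system of disjoint, non-isotopic, essential arcs between tines. It includes the arches, and cuts $\Sigma$ into $m$ once-punctured monogons and
\[
t=4g-4+m+2l+n
\]
triangles. A point of $\RR_{>0}^T$ determines a developed family of horocycles. Triangles are laid out counterclockwise, and the monogon with side $u$ around $p_i$ has holonomy $M$ with $[v,Mv]=u$ and $\operatorname{tr}M=2c_i$.

Any two triangulations are related by flips \cite{Hat}. Expanding determinants gives the flip rules
\[
uu'=xx'+yy',\qquad uu'=x^2+2c_ixy+y^2,
\]
in a quadrilateral and in a punctured bigon respectively (cf.\ \cite{Pen,CS}). Since $c_i>-1$, flips are diffeomorphisms of positive orthants. They preserve the measure $\prod_{u\in T}\dd\log u$.

\begin{definition}[widths and cosines]
In a triangle with sides $u,x,y$, the corner opposite $u$ has \emph{width} $u/xy$, and the side $u$ has \emph{cosine} $\gamma_u=(x^2+y^2-u^2)/2xy$. A monogon with side $u$ around $p_i$ has width $2c_i/u$ and cosine $c_i$. We define
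\begin{itemize}
\item $h_j$, the sum of the widths at $q_j$, and $W:=\sum_jh_j$;
\item $E_u:=(\gamma_u+\gamma_u')/u$, where $\gamma_u,\gamma'_u$ are the cosines on the two sides of an interior arc $u$.
\end{itemize}
A triangle is \emph{Euclidean} if its sides satisfy the strict triangle inequalities. Then $\gamma_u=\cos\alpha$, where $\alpha$ is the Euclidean angle opposite $u$. To the side of a cone monogon we assign the angle $\alpha=\theta_i/2$.
\end{definition}

The number $h_j$ is the signed horocyclic distance between the two developed arches at $q_j$, so it is invariant under flips. Direct computation gives
\begin{equation}\label{eq:corner}
\frac u{xy}=\frac{\gamma_x}x+\frac{\gamma_y}y,\qquad E_u=-\frac12\,\frac{\partial W}{\partial\log u}.
\end{equation}
As a function of one interior arc $u$, we have $2E_u=A'/u-Au$ with $A>0$. Hence $E_u$ vanishes for at most one value of $u$. When both sides of $u$ carry angles, $E_u>0$ means $\alpha+\alpha'<\pi$.

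\subsection{Pendant disks}

A \emph{pendant disk} is a punctured disk $D$ bounded by a loop $u$ of $T$. Define $c(D)$ by declaring the total width of $D$ to be $2c(D)/u$; it is the half-trace of the holonomy around $D$. If $D$ is not a monogon, it consists of a triangle $(u,x,y)$ and two pendant disks $D',D''$ bounded by $x,y$. Adding widths, we obtain
\begin{equation}\label{eq:join}
x^2+y^2+u^2+2c'uy+2c''ux=2c\,xy,
\end{equation}
where $c,c',c''$ belong to $D,D',D''$.

\begin{lemma}\label{lem:pendant}
In \eqref{eq:join} we have $c>\min(1,c')$ and $c>\min(1,c'')$. In particular $c(D)\geqslant\min(1,c_1,\dots,c_m)>-1$. Moreover, if $u_i$ bounds the monogon of $T$ around $p_i$, then
\begin{equation}\label{eq:lower}
W\geqslant-\frac2{\lambda_1}+\sum_{i=1}^m\frac{2c_i+2}{u_i}.
\end{equation}
\end{lemma}

\begin{proof}
By induction $c',c''>-1$. If $c'\leqslant1$, then \eqref{eq:join} gives
\[
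2(c-c')xy>(u-x)^2+y^2+2c'y(u-x)\geqslant0 .
\]
The case $c'>1$ follows because $c$ increases with $c'$, and $c''$ is symmetric.

Since $W$ is affine in the $c_i$, it suffices to prove \eqref{eq:lower} when all $c_i=-1$. By continuity, each pendant disk then has total width at least $-2/u$. This settles the case in which $\Sigma$ is itself pendant. Otherwise, each maximal pendant disk borders a triangle $(u,x,y)$ outside it, and by maximality no triangle borders two of them. That triangle has total width at least $x/uy+y/ux\geqslant2/u$. Hence $W\geqslant0$.
\end{proof}

\subsection{Punctured polygons}

Let $\PP_k$ be the space of sequences $(v_j)_{j\in\mathbb Z}$ in $\RR^2$, modulo $\mathrm{SL}_2(\RR)$, such that
\begin{itemize}
\item $[v_i,v_j]>0$ for $0<j-i\leqslant k$;
\item $v_{j+k}=Mv_j$ for some $M\in\mathrm{SL}_2(\RR)$ of half-trace $c>-1$.
\end{itemize}
Each triangulation of the once-punctured $k$-gon identifies the level set $\PP_k(c)$ with a positive orthant. The sides $\lambda_j=[v_j,v_{j+1}]$ and the widths $h_j$ are coordinates on $\PP_k$. At a corner of any polygon, with sides $\lambda_{j-1},\lambda_j$ and total width $h_j$, put
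\[
\eta_j:=\frac1{\lambda_{j-1}}+\frac1{\lambda_j}-h_j .
\]
With $\xi_j=(v_{j+1}-v_j)/\lambda_j$, we get the equations of a Stieltjes string:
\begin{equation}\label{eq:string}
\xi_j=\xi_{j-1}-\eta_jv_j,\qquad v_{j+1}=v_j+\lambda_j\xi_j .
\end{equation}
For fixed sides, we have the equality of measures
\begin{equation}\label{eq:jac}
\dd(2c)\prod_{u\text{ interior}}\dd\log u=\prod_{j=1}^k\lambda_j\,\dd\eta_j .
\end{equation}
Indeed, for $k=1$ this follows from $h_1=2c/\lambda_1$. Attaching a triangle (an \emph{ear}) to a side $u$ creates the width $h_k=u/\lambda_{k-1}\lambda_k$ and shifts the other widths by functions of $u$. This gives the induction step.

\section{Weil--Petersson volume form}

In this section, we
\begin{itemize}
\item decompose the decorated moduli space into cells;
\item define the volume form and the action in the presence of cone points;
\item check that these agree with \cite{HT25} when there are no cone points.
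\end{itemize}

\subsection{Voronoi cells}

A \emph{cellulation} is a decomposition of $\Sigma$ by arcs between tines, taken up to homeomorphisms that fix all labels, into
\begin{itemize}
\item triangles;
\item one once-punctured polygon for each puncture;
\item one \emph{arch cell} for each arch, namely a polygon with that arch as its base. It may be a bigon, whose two sides then have the same lambda length.
\end{itemize}
There are finitely many cellulations. We parametrize each of them by the lambda lengths of a refining triangulation.

\begin{proposition}\label{prop:cells}
Generic decorated surfaces of type $\vec b$ correspond bijectively to cellulations with positive lambda lengths such that
\begin{enumerate}
\item each triangle is Euclidean;
\item in each arch cell, $\eta<0$ at the corners off the base;
\item the cell of $p_i$ is a monogon if $c_i\leqslant1$, and has $\eta<0$ at all corners if $c_i>1$;
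\item $E_u>0$ whenever each side of $u$ is a triangle or a cone monogon.
\end{enumerate}
A non-generic surface is also determined by a triangulation with positive lambda lengths, and these satisfy an equation $E_u=0$ or $\eta=0$.
\end{proposition}

\begin{proof}
Shrink all horocycles by the same amount, so that they bound disjoint embedded horoballs. A shortest path from a point to the union of these horoballs extends to a geodesic ray that ends at a tine. It cannot pass through a cone point, because all angles are below $2\pi$. So a neighbourhood of the ray develops into $\HH$. By compactness, each point has finitely many shortest rays, and the distance is locally the minimum of their Busemann functions.

Let $\Gamma$ consist of the cone points and the points with several shortest rays. Near each of its points, $\Gamma$ is the union of the segments that bisect the angles between consecutive shortest rays. Thus $\Gamma$ is a locally finite graph with leaves only at cone points.

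The two rays from an interior point of an edge form a \emph{dual arc}, and distinct edges have disjoint dual arcs. If a dual arc bounded an unpunctured monogon, the part of $\Gamma$ inside would be a finite tree with an interior leaf, which is impossible. Likewise, if two dual arcs bound an unpunctured strip, then $\Gamma$ crosses it in a single segment, so the two edges coincide. The dual arcs are therefore essential and pairwise non-isotopic, and $\Gamma$ has finitely many edges.

Place a tine at $\infty$, with its original horocycle at height $1$. The points off $\Gamma$ whose shortest ray ends at this tine form the region above the graph of a non-negative function on $\RR$. That graph consists of finitely many circular arcs and real intervals. The edge dual to $u$ appears twice among these regions, each time on a circle of radius $1/u$ centred at the developed far end of $u$. Consequently, the distance between consecutive centres is the width of the corresponding corner. The part of the region above the edge is a triangle with angles $0,\alpha,\alpha'$. Hence $\alpha+\alpha'<\pi$, and the ends of the edge have heights $\sin\alpha/u$ and $\sin\alpha'/u$.

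We now read off the cells.
\begin{itemize}
\item At a smooth trivalent vertex, the three heights agree and the three angles $\alpha$ sum to $\pi$. By the sine law they are the angles of a Euclidean triangle with the given lambda lengths.
\item At a univalent cone point, $2\alpha=\theta_i$.
\item At an end of an edge at infinity, $\alpha=0$. Consecutive circles are then separated by a real interval of length $-\eta\geqslant0$. These intervals, together with the two unbounded ones at each tine, make up the circles at infinity. At a cusp they have length zero.
\end{itemize}
Call the surface \emph{generic} if all smooth vertices are trivalent, all cone points and cusps are univalent, and no interval in a circle at infinity has length zero. Then (1)--(4) hold. In the other cases each cell still develops to a positively oriented polygon, and a refining triangulation has some $E_u=0$ or some $\eta=0$. In every case the radii and centres determine the regions, and hence the surface.

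Conversely, data satisfying (1)--(4) define such regions. Glue their circular sides in pairs, matching heights. The angle sums and the holonomies at the punctures are the prescribed ones. The logarithm of the height is a well-defined $1$-Lipschitz function. Hence the surface is complete, the vertical rays are shortest, and $\Gamma$ is the given graph.
\end{proof}

\subsection{The volume form and Chekhov's action}

By Proposition~\ref{prop:cells} and the flip rules, lambda lengths map the space of marked decorated surfaces to $\RR^T_{>0}$, for any fixed $T$. The map is injective on each of the countably many sets with a given Voronoi diagram. We may therefore pull back the measure
\[
\widetilde\Omega:=2^t\prod_{u\in T}\dd\log u .
\]
The pull-back does not depend on $T$, and gives measure zero to the non-generic surfaces. It is invariant under the mapping class group and under changes of decoration.

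\begin{definition}[Mirzakhani volume]\label{def:vol}
The \emph{Weil--Petersson measure} $\Omega$ on $\mathcal M_\Sigma(\vec b)$ is the quotient of $\widetilde\Omega$ by the Haar measure on decorations, normalized as $\prod_j\dd\log|h_j|$. Chekhov's action is given by $e^{-S}=\prod_j(\lambda_jh_j)^{-1}$, and
\[
V_\Sigma(\vec b):=\int_{\mathcal M_\Sigma(\vec b)}e^{-S}\,\Omega .
\]
We read $e^{-S}$ as $+\infty$ if some $h_j\leqslant0$. Theorem~\ref{thm:main} will show that this happens only on a null set.
\end{definition}

Rescaling one horocycle multiplies $h_j$ and $\prod_i\lambda_i^{-1}$ by the same factor. Integrating over decorations therefore gives, as in \cite{GS26},
\begin{equation}\label{eq:mellin}
V_\Sigma(\vec b)=\int\frac{e^{-W}}{\lambda_1\cdots\lambda_n}\,\widetilde\Omega .
\end{equation}

The form used in \cite{HT25} is the product of three factors: Wolpert's form \cite{Wol} on the part bounded by necks and cuffs, $\dd d\wedge\dd\tau$ for the length and twist of each neck, and the differentials of the free shears in each crown. The next statement is known up to a constant (cf.\ \cite{GS24}), but we need the constant.

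\begin{proposition}\label{prop:norm}
For real $\vec b$, the measure $\Omega$ is the Weil--Petersson form of \cite{HT25}.
\end{proposition}

\begin{proof}
This is clear for $\An_1$. We reduce to that case by three moves, and check that each triangle removed accounts for a factor $2$.

\emph{Removing an ear} with base $u$ and arches $x,y$. The shear along $u$ is $\pm\log(x/y)$ plus a function of the smaller surface, and the width at the tip is $u/xy$. Together they contribute $2\,\dd\log x\,\dd\log y$.

\emph{Cutting along a closed geodesic} that is non-separating, or is a neck when $l\geqslant2$. Choose $T$ so that the geodesic lies in an annulus bounded by loops $u,u'$ and crossed by arcs $x,y$. Deleting $x$ and $y$ gives a triangulation of the cut surface. With $c=\cosh(d/2)$, adding the widths at the base of $u$ gives $x^2+y^2+uu'=2c\,xy$.

\emph{Removing the triangle at the arch} of a disk with one tine and $m\geqslant2$. Here \eqref{eq:join} holds, where we take $D''$ to be a monogon and $c=\cosh(d/2)$ belongs to the neck. The Fenchel--Nielsen coordinates are $(d,\tau)$ and those of $D'$, up to a shift of one twist that does not affect the volume form.

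In the last two moves, $(x,y)$ lies on a hyperbola $H=0$, where $H$ is $x^2+y^2-2c\,xy$ plus affine terms. Hence
\[
\dd\log x\wedge\dd\log y=\pm\,\dd(2c)\wedge\frac{\dd x}{H_y}=\pm\sinh(d/2)\,\dd d\wedge\frac{\dd x}{H_y}.
\]
The form $\dd x/H_y$ measures time along the affine flow $(H_y,-H_x)$, whose eigenvalues are $\pm2\sinh(d/2)$. Twisting acts on horocycle vectors by $\operatorname{diag}(e^{\tau/2},e^{-\tau/2})$. So $x$ and $y$ are linear in $e^{\pm\tau/2}$ in the second move, and affine in $e^{\pm\tau}$ in the third. Therefore $\dd d\,\dd\tau$ equals $4\,\dd\log x\,\dd\log y$ in the second move, which removes two triangles. It equals $2\,\dd\log x\,\dd\log y$ in the third, which removes one.
\end{proof}

From now on, $\Phi\geqslant0$ is a continuous, compactly supported function of $(\lambda_1,\dots,\lambda_n)\in\RR_{>0}^n$, and
\[
Z_{\Sigma,\Phi}(\vec c):=\int\Phi\,e^{-W}\,\widetilde\Omega .
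\]
By \eqref{eq:mellin} and Theorem~\ref{thm:HT}, this is finite when all $c_i\geqslant1$.

\section{Analytic continuation in the cuff lengths}

We show that the contribution of the cell around a cuff continues analytically to all $c>-1$. We then do the same for the whole integral.

\subsection{One cell}

Consider a punctured $k$-gon with perimeter $\Lambda=\sum\lambda_j$, in which all $\eta_j$ have the same sign. Write $\ell=\lambda/\Lambda$ and $\eta=s\sigma/\Lambda$, where $s\in\RR$ and $\ell,\sigma$ lie in the standard simplex. By \eqref{eq:string}, the trace of the holonomy is
\[
\Delta(s)=\operatorname{tr}(A_k\cdots A_1),\qquad
A_j=\begin{pmatrix}1&\ell_j\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-s\sigma_j&1\end{pmatrix}.
\]
Let $B_j(s)$ be the upper right entry of the cyclic product $A_{j+k-1}\cdots A_j$. Then
\[
[v_j,v_{j+k}]=\Lambda B_j,\qquad \Delta'=-\sum_j\sigma_jB_j .
\]

\begin{lemma}\label{lem:root}
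Let $\ell,\sigma$ lie in the \emph{closed} simplex.
\begin{enumerate}
\item There is $s_*>0$ such that $\Delta$ maps $(-\infty,s_*)$ onto $(-2,\infty)$ with $\Delta'<0$, and $\Delta(0)=2$.
\item Let $s(c)<s_*$ solve $\Delta(s)=2c$. Each $c^0>-1$ has a complex neighbourhood on which $s(c)$ is holomorphic, and on which $s(c)$ and $1/\Delta'(s(c))$ are bounded, uniformly in $\ell,\sigma$.
\item For $\ell,\sigma$ in the open simplex, the polygon lies in $\PP_k$ if and only if $s<s_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\leqslant0$ the matrices have non-negative entries, so $B_j\geqslant1$. If $B_j=0$, the cyclic product is triangular and $|\Delta|\geqslant2$. Hence, as $s$ increases from $0$, all $B_j$ stay positive and $\Delta$ decreases until it reaches $-2$. It does reach $-2$, since it is a non-constant polynomial. This proves (1). Part (2) follows from the implicit function theorem and compactness.

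For (3), note that the argument of $v_j$ increases with $j$. At $s=0$ it increases by less than $\pi$ over one period, and this persists while all $B_j>0$. So $s<s_*$ gives a point of $\PP_k$.

Conversely, the determinants $[v_i,v_j]$ are positive multiples of principal minors of the tridiagonal matrix with diagonal entries $h_j$ and off-diagonal entries $-1/\lambda_j$. Their positivity says that all blocks of $k-1$ consecutive indices are positive definite. This persists when the $h_j$ increase. So for a point of $\PP_k$ with $s>0$, all $B_j$ are positive on $[0,s]$ and $\Delta$ decreases there. Since $\Delta(s)>-2$, we get $s<s_*$.
\end{proof}

With $s=s(c)$ and $\dd\sigma=\dd\sigma_1\cdots\dd\sigma_{k-1}$, define
\begin{equation}\label{eq:N}
N_k(\lambda;c):=\prod_{j=1}^k\ell_j\int\frac{(-s)^{k-1}}{-\Delta'(s)}\exp\Bigl(\frac s\Lambda-\sum_j\frac2{\lambda_j}\Bigr)\dd\sigma .
\end{equation}
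The exponent is $-\sum h_j$. By \eqref{eq:jac} and Lemma~\ref{lem:root}, the integral of $e^{-\sum h_j}\prod_{u\text{ interior}}\dd\log u$ over $\PP_k(c)$, with fixed sides, is
\begin{equation}\label{eq:Nmeaning}
\begin{cases}
N_k(\lambda;c)&\text{over }\{\text{all }\eta_j<0\},\text{ if }c>1,\\
(-1)^{k-1}N_k(\lambda;c)&\text{over }\{\text{all }\eta_j>0\},\text{ if }|c|<1.
\end{cases}
\end{equation}
Also $N_1(\lambda;c)=e^{-2c/\lambda}$, and $N_k(\lambda;1)=0$ for $k\geqslant2$.

\subsection{The whole surface}

For $\vec c\in(-1,\infty)^m$, define
\begin{equation}\label{eq:Zan}
Z^\an_{\Sigma,\Phi}(\vec c):=2^t\sum_{\text{cellulations}}\int\Phi\,e^{-W_0}\prod_{i=1}^mN_{k_i}(\,\cdot\,;c_i)\prod_u\dd\log u .
\end{equation}
Here the cell of $p_i$ may have any number $k_i$ of sides, and $W_0$ is the total width of the triangles and arch cells. The variables $u$ are the arcs of the cellulation and the diagonals triangulating the arch cells. We impose (1) and (2) of Proposition~\ref{prop:cells}, and require $E_u>0$ only when $u$ lies between two triangles. The domain of integration does not depend on $\vec c$.

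\begin{proposition}\label{prop:analytic}
The integrals in \eqref{eq:Zan} converge absolutely, with locally uniform bounds in $\vec c$. The function $Z^\an_{\Sigma,\Phi}$ is real-analytic on $(-1,\infty)^m$, and equals $Z_{\Sigma,\Phi}$ on $[1,\infty)^m$.
\end{proposition}

\begin{proof}
The last claim is Proposition~\ref{prop:cells} combined with \eqref{eq:Nmeaning}. For the others, insert \eqref{eq:N} into \eqref{eq:Zan}. The integrand then depends on $\vec c$ through the factors $(-s_i)^{k_i-1}/\Delta'(s_i)$ and through
\[
W(\vec c)=(\text{terms independent of }\vec c)-\sum_i\frac{s_i(c_i)}{\Lambda_i}.
\]
We compare it with the integrand at $\vec 2=(2,\dots,2)$. Fix a real point $\vec c^{\,0}$. In what follows, constants are uniform on the support of $\Phi$.

By compactness, $|s_i(2)|$ is bounded below and $|\Delta'(s_i(2))|$ is bounded above. So, by Lemma~\ref{lem:root}, the factors are at most a constant times their values at $\vec2$, for complex $\vec c$ near $\vec c^{\,0}$.

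At $\vec c^{\,0}$, each cell is a point of $\PP_{k_i}(c^0_i)$. It can be triangulated with a monogon of side $\Lambda_iB_1$, and $B_1$ is bounded. Hence \eqref{eq:lower} provides $C,\delta>0$ with
\[
W(\vec c^{\,0})+C\geqslant\delta\sum_i\frac1{\Lambda_i}.
\]
By Lemma~\ref{lem:root}(2), for $\vec c$ close enough to $\vec c^{\,0}$ and some $\delta'>0$,
\[
\operatorname{Re}W(\vec c)+C\geqslant\tfrac12\bigl(W(\vec c^{\,0})+C\bigr)\geqslant\delta'\bigl(W(\vec2)+C\bigr).
\]
The integrand is thus holomorphic near $\vec c^{\,0}$, and is dominated by a constant times the integrand of $\int\Phi e^{-\delta'W}\widetilde\Omega$ at $\vec2$. Rescaling all horocycles turns this integral into $\int\Phi(\delta'\lambda)e^{-W}\widetilde\Omega$, which is finite.
\end{proof}

\section{Volumes of clusters of cone points}

Fix a set $I$ of $r\geqslant1$ cone points and an integer $k\geqslant1$. In this section, $T$ runs over the triangulations, up to homeomorphism, of a disk with $k$ tines and punctures $I$. Their dual graphs are plane trivalent trees. Put
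\[
C_T:=\{E_u<0\text{ for all interior arcs }u\}\subset\RR_{>0}^T ,
\]
and let $C_T^+\subset C_T$ be the subset on which all triangles are Euclidean. We show that such a cluster acts like a single cone point whose angle is distributed according to $\mu_I$.

\begin{proposition}\label{prop:cluster}
For every choice of sides $\lambda_1,\dots,\lambda_k>0$,
\[
2^{r-1}\sum_T\int_{C_T^+}e^{-W}\prod_{u\text{ interior}}\dd\log u=(-1)^{k-1}\int N_k\bigl(\lambda;\cos\tfrac\psi2\bigr)\,\mu_I(\dd\psi).
\]
\end{proposition}

\subsection{The boundary of a cluster}

After flips, we may assume that $T$ contains a loop around all the punctures. By Lemma~\ref{lem:pendant}, the boundary data $(\lambda_j,h_j)$ therefore define a map $\partial:\RR_{>0}^T\to\PP_k$. Let $\PP_k^{\rm ell}$ be the part of $\PP_k$ where $c<1$.

\begin{lemma}\label{lem:proper}
The map $\partial$ is proper over $\PP_k^{\rm ell}$.
\end{lemma}

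\begin{proof}
Take $T$ with a loop around all the punctures. This loop and the arcs outside it are continuous functions of the boundary data. By Lemma~\ref{lem:pendant}, every pendant disk has its parameter in $[\min_Ic_i,c]$, so these parameters stay in a compact subset of $(-1,1)$. Equation \eqref{eq:join} then places $(x/u,y/u)$ on a uniformly bounded ellipse. The point stays away from the axes, because $z^2+2c'z+1\geqslant1-c'^2$ for real $z$, and likewise for $c''$. Now proceed inwards through the triangles.
\end{proof}

Let $\mathfrak m_k$ be the sum over $T$ of the push-forwards under $\partial$ of $\prod_{u\in T}\dd\log u$ on $C_T$, restricted to $\PP_k^{\rm ell}$. Let $R_\varepsilon$ multiply the horocycle vector of the tine $q_k$ by $\varepsilon$. It multiplies the lambda length of an arc by $\varepsilon$ once for each end at $q_k$.

\begin{lemma}\label{lem:scale}
The measure $\mathfrak m_k$ is invariant under $R_\varepsilon$.
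\end{lemma}

\begin{proof}
Let $R$ be the generator of this flow, which is a constant vector field in logarithmic coordinates. Let $F$ be smooth with compact support in $\PP_k^{\rm ell}$. By Lemma~\ref{lem:proper} and Stokes' theorem, $\mathfrak m_k(RF)$ is the total flux of $(F\circ\partial)R$ through the faces $\{E_u=0\}$ of the semi-algebraic sets $C_T$.

These faces lie in smooth hypersurfaces that meet pairwise transversally. Indeed, the dual graph is a tree, so the shapes of the triangles are independent parameters, and each cosine is a submersion on the space of shapes. Of two interior arcs, one borders a triangle that the other does not, unless both bound monogons attached to the same triangle. In the latter case their equations fix two angles of a Euclidean triangle.

Now flip $u$ to $u'$. The flip preserves $W$, $\partial$, $R$ and the measure. It has the form $\log u'=-\log u+(\text{a function of the other arcs})$. By \eqref{eq:corner} and the chain rule, $E_{u'}=-E_u$, and all other $E$'s are unchanged where $E_u=0$. So the flip matches the two faces and reverses their outward directions. The fluxes cancel, and $\mathfrak m_k(RF)=0$.
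\end{proof}

Let $\rho_{k,\psi}$ be the measure $\prod_u\dd\log u$ on $\PP_k(\cos\frac\psi2)$, where the product includes the sides.

\begin{lemma}\label{lem:factor}
There is a measure $f$ on $(0,2\pi)$, independent of $k$, such that
\[
\mathfrak m_k=\int\rho_{k,\psi}\,f(\dd\psi).
\]
The same identity holds with the sides fixed at any given values.
\end{lemma}

\begin{proof}
For $k=1$, the coordinates on $\PP_1^{\rm ell}$ are $\lambda_1$ and $\psi$, and scale invariance defines $f$. Let $k\geqslant2$, and let $F$ be continuous with compact support in $\PP_k^{\rm ell}$. By Lemma~\ref{lem:scale}, for every $\varepsilon>0$,
\[
\mathfrak m_k(F)=\sum_T\int(F\circ\partial)\,\mathbf 1_{R_\varepsilon^{-1}C_T}\prod_u\dd\log u .
\]
By Lemma~\ref{lem:proper}, the lambda lengths in these integrals range over a fixed compact set. We determine when their image under $R_\varepsilon$ lies in $C_T$, for small $\varepsilon$.\medskip

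\noindent\textsc{Case 1:} $T$ has a loop at $q_k$. Let $u$ be an outermost one, bounding a pendant disk $D$. The triangle outside $u$ has its third vertex at another tine. So $u$ has order $\varepsilon^2$ and the other two sides have order $\varepsilon$, which makes the outer cosine at least $1-O(\varepsilon^2)$. Let $\gamma$ be the inner cosine. Summing \eqref{eq:corner} over $D$ gives
\[
\frac{c(D)}u=\frac\gamma u+\sum_{w\text{ inside }D}E_w .
\]
On $C_T$ this forces $\gamma\geqslant c(D)\geqslant\min_Ic_i>-1$. Then $E_u>0$, so the image is not in $C_T$.\medskip

\noindent\textsc{Case 2:} $T$ has no loop at $q_k$, but an interior arc $u$ ends there. Each triangle at $u$ has two sides of order $\varepsilon$, one of which is $u$, and a third side of order $1$. Both cosines of $u$ tend to $+\infty$, and again the image is not in $C_T$.\medskip

\noindent\textsc{Case 3:} $q_k$ is the tip of an ear. The cosine of its base tends to $-\infty$, and no cosine outside the ear changes. So the image lies in $C_T$ exactly when the rest of the disk satisfies its own inequalities.\medskip

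Thus $\mathfrak m_k$ is obtained from $\mathfrak m_{k-1}$ by attaching an ear with measure $\dd\log\lambda_{k-1}\,\dd\log\lambda_k$. The measures $\rho_{k,\psi}$ obey the same recursion, and the identity follows by induction.

Finally, integrate $F$ against either side with the sides $\lambda_j$ fixed. For every value of the sides, each set $\{E_u=0\}$ is null. By Lemma~\ref{lem:proper} and dominated convergence, both results are continuous in the $\lambda_j$. They agree almost everywhere, and hence everywhere.
\end{proof}

\subsection{The Euclidean part}

\begin{lemma}\label{lem:euclid}
A point of $C_T$ lies in $C_T^+$ if and only if $\eta_j>0$ at every tine. In that case its boundary data lie in $\PP_k^{\rm ell}$.
\end{lemma}

\begin{proof}
By \eqref{eq:corner}, $h_j=\gamma/\lambda_{j-1}+\gamma'/\lambda_j+\sum E_u$, where $\gamma,\gamma'$ are the cosines of the two sides and the sum runs over the ends of interior arcs at $q_j$. On $C_T^+$ all cosines are below $1$, so $\eta_j>0$. Lemma~\ref{lem:root} then gives $c<1$.

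Conversely, suppose that some triangle has $u\geqslant x+y$, so that $\gamma_x,\gamma_y\geqslant1$. If $x$ is interior, its other cosine is below $-1$. The cell across $x$ is then a triangle in which $x$ exceeds the sum of the other two sides. Continuing along the tree, we reach a triangle whose two short sides are on the boundary. At their common corner, $\eta\leqslant0$.
\end{proof}

\begin{lemma}\label{lem:simplex}
The sets $C_T^+$ are empty if $\phi_I\leqslant0$. Otherwise,
\[
\sum_T\int_{C_T^+\cap\{\lambda_1=1\}}\ \prod_{u\neq\lambda_1}\dd\log u=\frac{(\phi_I/2)^{2(r+k-2)}}{(k-1)!\,(r+k-2)!}.
\]
\end{lemma}

\begin{proof}
The case $r=k=1$ is trivial, so let $N=r+k\geqslant3$. There are $N-2$ triangles. In a Euclidean triangle with angles $\alpha_1,\alpha_2,\alpha_3$, the sine law gives $\dd\log(x/u)\,\dd\log(y/u)=\dd\alpha_1\,\dd\alpha_2$, since $\sum_{i<j}\cot\alpha_i\cot\alpha_j=1$. Our measure is therefore Lebesgue measure in the angles.

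Define the \emph{slack} of an interior arc to be $\alpha+\alpha'-\pi$, and the slack of a side to be its opposite angle. There are $2N-3$ slacks, and their sum is
\[
(N-2)\pi+\sum_{i\in I}\frac{\theta_i}2-(2r+k-3)\pi=\frac{\phi_I}2 .
\]
By induction from the leaves of the tree, the angle of a triangle opposite $u$ is the sum of the slacks of $u$ and of all arcs beyond $u$, plus the sum of $\pi-\theta_i/2$ over the cone points beyond $u$. So the change from angles to slacks is unimodular, and positive slacks give positive angles. Each $C_T^+$ is thus a simplex of volume $(\phi_I/2)^{2N-4}/(2N-4)!$, and is empty if $\phi_I\leqslant0$.

There are $(N-1)!/(k-1)!$ ways to insert the cone points into the cyclic order of the sides. For each of them there are $(2N-4)!/\bigl((N-2)!\,(N-1)!\bigr)$ plane trivalent trees. Multiplying gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
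For a single cone point of angle $\psi$, the measure $f$ is the unit mass at $\psi$. By Lemmas~\ref{lem:euclid} and~\ref{lem:simplex}, $\rho_{k,\psi}$ therefore gives mass $(\psi/2)^{2k-2}/((k-1)!)^2$ to the slice $\{\lambda_1=1,\text{ all }\eta_j>0\}$. For general $I$, Lemma~\ref{lem:factor} now shows that $f=0$ if $\phi_I\leqslant0$, and that otherwise
\[
\int(\psi/2)^{2k-2}f(\dd\psi)=\frac{(k-1)!}{(r+k-2)!}\,(\phi_I/2)^{2(r+k-2)}\qquad(k\geqslant1).
\]
By Euler's beta integral, $2^{1-r}\mu_I$ has the same moments. A finite measure on a bounded interval is determined by its moments, so $f=2^{1-r}\mu_I$. It remains to integrate $e^{-\sum h_j}$ over $\{\text{all }\eta_j>0\}$ with fixed sides, using Lemmas~\ref{lem:factor} and~\ref{lem:euclid} and formula \eqref{eq:Nmeaning}.
\end{proof}

\section{Mirzakhani volumes of moduli spaces of crowned cone surfaces}

We first treat an arbitrary weight on the arches, and then specialize to Chekhov's action.

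\begin{theorem}\label{thm:weights}
For every $\Sigma$, $\vec b$ and $\Phi$, the integral $Z_{\Sigma,\Phi}(\vec c)$ is finite, and
\[
Z_{\Sigma,\Phi}(\vec c)=\sum_P\int Z^\an_{\Sigma_P,\Phi}\bigl(\vec c\,',(\cos\tfrac{\psi_I}2)_{I\in P}\bigr)\prod_{I\in P}\mu_I(\dd\psi_I),
\]
where $\vec c\,'$ lists the parameters of the cusps and cuffs.
\end{theorem}

\begin{proof}
Express $Z_{\Sigma,\Phi}$ as a sum over cellulations, using Proposition~\ref{prop:cells}. Impose conditions (1)--(3), and let $\mathcal B$ be the set of arcs in condition (4) that have $E_u<0$. Almost everywhere, the indicator of (4) is
\[
\mathbf 1_{\{\mathcal B=\varnothing\}}=\sum_{\mathcal A\subset\mathcal B}(-1)^{|\mathcal A|}.
\]
Regard $\mathcal A$ as a subgraph of the dual graph. It has no cycles. Indeed, a cycle of length $j$ would involve $2j$ angles with sum greater than $j\pi$, while two angles of a Euclidean triangle have sum less than $\pi$.

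Call a component of $\mathcal A$ a \emph{cluster} if it contains a cone monogon; an isolated cone monogon counts as a cluster. Fix the clusters and sum over the rest of $\mathcal A$. This restores the condition $E_u>0$ on the arcs between two triangles outside the clusters. It leaves no condition on the sides of the clusters.

The clusters define a partition $P$ of the cone points. Fuse each cluster into a single cell. We obtain a cellulation of $\Sigma_P$, subject to exactly the conditions of \eqref{eq:Zan}, together with a triangulation $T$ and a point of $C_T^+$ for each block. This correspondence is bijective. There are no symmetry factors, since the tines are labelled.

A cluster with $r$ cone points and $k$ sides has $2r+k-3$ interior arcs, so its sign is $(-1)^{k-1}$. It has $r-1$ more triangles than a once-punctured $k$-gon, so it contributes an extra factor $2^{r-1}$ to $2^t$. By Proposition~\ref{prop:cluster}, its total contribution is
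\[
\int N_k\bigl(\lambda;\cos\tfrac\psi2\bigr)\,\mu_I(\dd\psi).
\]
That proposition holds for all values of the sides, so it also applies when two sides of a cluster are glued to each other. By \eqref{eq:Nmeaning}, the cells of cusps and cuffs contribute their factors $N_k$ as well. This gives the formula.

Each $\mu_I$ is finite and is supported in a compact subset of $[0,2\pi)$. By Proposition~\ref{prop:analytic} all the terms converge absolutely, which justifies the rearrangement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ increase to $\prod\lambda_j^{-1}$. By \eqref{eq:mellin}, the left side in Theorem~\ref{thm:weights} tends to $V_\Sigma(\vec b)$. There are two kinds of term on the right.\medskip

\noindent\textsc{Case 1:} $\Sigma_P\neq\An_n$. For real cuff lengths $\vec b$ on $\Sigma_P$, the quantities $\lambda_j$ and $h_j$ depend only on the crowns. Cutting along the necks, and using Proposition~\ref{prop:norm}, gives
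\begin{equation}\label{eq:neck}
Z^\an_{\Sigma_P,\Phi}=\int_{(0,\infty)^l}V_{g,m_P+l}(\vec b,\vec d)\,G_\Phi(\vec d)\prod_jd_j\,\dd d_j .
\end{equation}
Here $G_\Phi(\vec d)$ is the integral of $\Phi e^{-W}$ over the decorated crowns with neck lengths $\vec d$. The right side is a polynomial in the $b_i^2$, and so it is analytic in $\vec c$. By Proposition~\ref{prop:analytic}, \eqref{eq:neck} holds on all of $(-1,\infty)^{m_P}$. Since $G_\Phi$ increases to $\prod_jV_{\An_{a_j}}(d_j)$, the coefficients of this polynomial converge to those of $V^\an_{\Sigma_P}$.\medskip

\noindent\textsc{Case 2:} $\Sigma_P=\An_n$. If the puncture is a cusp or a cuff, there are no cone points and nothing to prove. Otherwise, fix a triangulation of $\An_n$ with monogon side $u$, and put
\[
L_\Phi(c)=2^{n-1}\int_{\PP_n(c)}\Phi\,e^{-W}\prod_w\dd\log w .
\]
Since $W=W|_{c=0}+2c/u$, this is the Laplace transform of a positive measure. By Landau's theorem \cite[Chapter~II, \S5]{Wid}, such a transform converges on every half-line along which it continues analytically. It equals $Z^\an_{\An_n,\Phi}$ for $c>1$, and hence for all $c>-1$.

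The same argument applies to the limiting weight $\prod\lambda_j^{-1}$. Its transform equals $V_{\An_n}(d)$ at $c=\cosh(d/2)>1$. The formula of Theorem~\ref{thm:HT} is analytic for $c>-1$ if $n\geqslant2$, and for $c>0$ if $n=1$. So $Z^\an_{\An_n,\Phi}(\cos\frac\psi2)$ increases to $V^\an_{\An_n}(\ii\,\psi)$ for $0\leqslant\psi\leqslant\phi$, and this limit is bounded. Monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Let $I$ be mergeable with $|I|\geqslant2$. Integrating $\psi^{2j}$ against $\mu_I$ gives a rational multiple of $\phi_I^{2j+2|I|-2}$. By Theorem~\ref{thm:HT}, each term of \eqref{eq:main} with $\Sigma_P\neq\An_n$ is therefore a homogeneous rational polynomial of the stated kind. Recall here that $\zeta(j)=\Li_j(1)$, and that $\beta(j)$ is the imaginary part of $\Li_j(\ii)$.

A term with $\Sigma_P=\An_n$ occurs only for a disk whose $m\geqslant2$ punctures form a mergeable set $I$. Put $\chi_j(z)=\frac12\bigl(\Li_j(z)-\Li_j(-z)\bigr)$. Let $\omega=1$ if $n$ is even, and $\omega=\ii$ if $n$ is odd. Then $-2\ii\,\chi_0(\omega e^{\ii\,\psi/2})$ equals $1/\sin(\psi/2)$ or $1/\cos(\psi/2)$ respectively. So, on $(0,\phi)$,
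\[
V^\an_{\An_n}(\ii\,\psi)\,\mu_I(\dd\psi)=-2\ii\;Q(\psi)\,\chi_0\bigl(\omega e^{\ii\,\psi/2}\bigr)\,\dd\psi ,
\]
where $Q$ is a homogeneous rational polynomial in $\psi,\phi,\pi$ of degree $2m-4+n$. Repeated integration by parts shows that the term equals
\begin{equation}\label{eq:clausen}
-4\sum_{j\geqslant0}(2\ii)^j\Bigl[Q^{(j)}(\psi)\,\chi_{j+1}\bigl(\omega e^{\ii\,\psi/2}\bigr)\Bigr]_{\psi=0}^{\psi=\phi}.
\end{equation}
The polynomial $Q$ vanishes at each point of $[0,\phi]$ where $\chi_1$ is singular. So the antiderivative is continuous, and the term $j=0$ is read as zero at such a point. Expression \eqref{eq:clausen} is homogeneous of degree $2m-3+n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necks}]
With one tine on each boundary curve, $h_j=2\cosh(d_j/2)/\lambda_j$. If $\nu$ denotes the push-forward of $\Omega$, then
\[
Z_{\Sigma,\Phi}=\int\Phi(\lambda)\int\exp\Bigl(-\sum_j\frac{2\cosh(d_j/2)}{\lambda_j}\Bigr)\nu(\dd\vec d)\prod_j\dd\log\lambda_j .
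\]
By Theorem~\ref{thm:weights}, formula \eqref{eq:neck} and $N_1(\lambda;c)=e^{-2c/\lambda}$, the same identity holds with the claimed measure in place of $\nu$. As $\Phi$ is arbitrary, the two measures have the same Laplace transform in the variables $\cosh(d_j/2)>-1$. Hence they are equal.
\end{proof}

\section{Further exploration}\label{sec:further}

\subsection{Closed formulae}

Consider the disk with two tines and two cone points, so that $\phi=\theta_1+\theta_2-2\pi$. For $\phi\leqslant0$ its volume is
\[
\int_0^\infty\frac{x^2\,\dd x}{2\sinh(x/2)}=14\zeta(3).
\]
For $\phi>0$ we add \eqref{eq:clausen} with $Q=\psi^2/2$. The zeta value cancels, and taking real parts leaves
\[
V_\Sigma=16\sum_{j\text{ odd}}\frac{\cos(j\phi/2)}{j^3}+8\phi\sum_{j\text{ odd}}\frac{\sin(j\phi/2)}{j^2}-\phi^2\log\cot\frac\phi4 .
\]
At $\phi=\pi$ this is $8\pi\beta(2)$. At $\phi=2\pi/3$ it is the value given in the introduction.

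For a disk with three cone points forming a mergeable set, the bracket in Theorem~\ref{thm:necks} is
\[
2\pi^2+\frac{d^2}2-\frac12\sum_i\theta_i^2+\frac12\sum_{i<j}(\theta_i+\theta_j-2\pi)^2=\frac{\phi^2+d^2}2 .
\]
Its value at $d=\ii\,\psi$ is the density of the elliptic part with respect to $\psi\,\dd\psi$.

\subsection{Other weights and open questions}

\begin{remark}
Theorem~\ref{thm:weights} allows any test function of the arch lengths. It therefore also extends the exponential volumes of \cite{GS24,GS26}, viewed as densities in these lengths, to all cone angles.
\end{remark}

\begin{remark}
For a mergeable set $I$ of size $r$, Sonine's integral for the modified Bessel functions reads
\[
\int I_0(\psi z)\,\mu_I(\dd\psi)=(\phi_I/z)^{r-1}I_{r-1}(\phi_Iz).
\]
These are the Bessel terms in the string equation proposed in \cite{TUW}. We have not identified the volumes of Theorem~\ref{thm:necks} with the intersection numbers of \cite{ET}.
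\end{remark}

\begin{remark}
One may instead require every arch to be realized by a geodesic with all cone points on its inner side (see Remark~\ref{rmk:model}). When some angle exceeds $\pi$, this cuts out a subset of $\mathcal M_\Sigma(\vec b)$ whose volume we do not compute. Cone angles above $2\pi$ also remain open, since shortest rays can then pass through cone points.
\end{remark}

\end{document}
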